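\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}[2]{\mathrm{Gr}_{#1,#2}}
\newcommand{\D}[2]{\mathcal{D}_{#1,#2}}
\newcommand{\m}[2]{\mathbf{m}_{#1,#2}}
\newcommand{\Scape}[2]{\mathcal{V}_{#1}(#2)}
\newcommand{\Vol}[2]{\|#2\|_{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\nor}{nor}

\title{Average and Expected Curvature of Voronoi Scapes}
\author{Claude}
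\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Replacing a convex body in $\R^3$ by the Delaunay cells whose dual Voronoi
  cells it meets multiplies its total mean curvature by $\frac32$ on average.
  We prove that in $\R^d$ the factor for the $k$-th intrinsic volume is
  $\binom{d/2}{k/2}$, for every $k$ and for shapes of every dimension, and we
  characterize the point sets for which the average converges to this value.
  For a Poisson point process, the formula is exact at every intensity.
  This extends a theorem of Edelsbrunner and Nikitenko from volume to
  curvature, and thereby answers a question of theirs.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let $A \subseteq \R^d$ be locally finite, and write $\gamma^*$ for the Voronoi
cell dual to a cell $\gamma$ of the Delaunay mosaic of $A$. The \emph{Voronoi
scape} of a compact set $\Omega \subseteq \R^d$, denoted $\Scape{\Omega}{A}$,
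consists of the relatively open Delaunay cells, each taken with the Euler
characteristic $\chi(\Omega \cap \gamma^*)$ as its multiplicity. If $\Omega$ is
convex, this is the subcomplex of cells whose duals meet $\Omega$. We compare
the \emph{intrinsic volumes}, $V_0, \ldots, V_d$, of the scape with those of
$\Omega$. For a $p$-dimensional manifold, $V_p$ is the volume, while the $V_k$
with $k < p$ are integrals of curvature. Up to normalization, they include the
total mean curvature of the boundary of a solid, and the total scalar curvature
of a closed manifold.

\smallskip
Earlier work is about volume. For a line segment and a stationary Poisson point
process, the expected ratio of lengths is $\frac{4}{\pi}$ in the plane
\cite{BTZ00}, and it grows like $\sqrt{2d/\pi}$ with the dimension
\cite{dCDe18}. Edelsbrunner and Nikitenko \cite{EdNi25} show that the volume of
a rectifiable $p$-dimensional set is distorted by the factor
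\begin{align}
  \D{p}{d} &= \binom{d/2}{p/2} = \frac{\nu_p \, \nu_{d-p}}{\nu_d} ,
  \label{eqn:D}
\end{align}
where $\nu_j$ is the volume of the unit $j$-ball. They prove this in
expectation for the Poisson point process, and on average over rigid motions
for sets $A$ with a property they call \emph{mixed regularity}. For $p = d$,
Reitzner and Strotmann \cite{ReSt24} add variance bounds and a central limit
theorem. A bias that depends only on the dimension also appears for the surface
area of discretized excursion sets \cite{CDD22}. Whether the distortion formula
extends to notions of curvature is asked in \cite[Section~7]{EdNi25}, and we
know of no earlier answer. We prove that it extends to all intrinsic volumes:
\begin{align}
  \text{mean of } V_k(\Scape{\Omega}{A}) &= \D{k}{d} \, V_k(\Omega)
  \qquad \text{for all } 0 \leq k \leq d ,
  \label{eqn:main}
\end{align}
in which $\Omega$ is any finite union of compact convex sets, or any compact
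set of positive reach; see Table~\ref{tbl:ball} for the unit ball.
{\renewcommand{\arraystretch}{1.4}
\begin{table}[hbt]
  \centering \small
  \begin{tabular}{c||ccccc}
    & $k=0$ & $1$ & $2$ & $3$ & $4$ \\ \hline\hline
    $d=2$ & $1 \to 1$ & $\pi \to 4$ & $\pi \to \pi$ & & \\
    $3$ & $1 \to 1$ & $4 \to 6$ & $2\pi \to 3\pi$
        & $\frac{4\pi}{3} \to \frac{4\pi}{3}$ & \\
    $4$ & $1 \to 1$ & $\frac{3\pi}{2} \to 8$ & $3\pi \to 6\pi$
        & $\pi^2 \to \frac{16\pi}{3}$ & $\frac{\pi^2}{2} \to \frac{\pi^2}{2}$
  \end{tabular}
  \caption{The $k$-th intrinsic volume of the unit ball, and the mean $k$-th
  intrinsic volume of its scape, which is $\binom{d}{k} \nu_k$.}
  \label{tbl:ball}
\end{table}}

Since a scape is rough at the scale of the mosaic, there is no obvious reason
for its curvature even to stay bounded as the mosaic gets finer. For a Poisson
point process of intensity $\rho$, the kinematic formula and scaling allow a
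term proportional to $\rho^{(j-k)/d} \, V_j(\Omega)$ for every $j > k$. We show
that all these terms vanish, and that they do so separately at every Delaunay
$k$-cell. The reason is that duality exchanges internal and external angles, so
that the angle-sum relations of McMullen \cite{McM75} apply.

\smallskip
We also sharpen the assumptions on $A$, which is new already for the volume. If
the average is taken by collecting curvature inside a growing ball, then for
each $k < d$, the average distortion converges to $\D{k}{d}$ \emph{if and only
if} $\dist(x,A) = o(|x|)$. This condition turns out to be equivalent to mixed
regularity, and we bound the speed of convergence. In expectation,
\eqref{eqn:main} holds for every stationary and isotropic point process whose
scape has finite expected absolute curvature. This covers the Poisson point
process for all $k$, and for the volume it is no restriction at all.

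\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} relates the angles of dual cells.
Section~\ref{sec:3} expresses the curvature of a scape in terms of angles.
Section~\ref{sec:4} integrates this curvature over the rigid motions.
Section~\ref{sec:5} measures the mixed cells and characterizes mixed regularity.
Section~\ref{sec:6} states and proves the precise versions of \eqref{eqn:main}.
Section~\ref{sec:7} lists what remains open.

\section{Angles of Dual Cells}
\label{sec:2}

Throughout, $d \geq 2$, and $A \subseteq \R^d$ is locally finite with
$\conv A = \R^d$. General position is not assumed. The Delaunay mosaic and the
Voronoi tessellation are then locally finite complexes of convex polytopes that
cover $\R^d$. The bijection $\gamma \mapsto \gamma^*$ reverses inclusions, and
dual cells are orthogonal and of complementary dimensions. A point $v$ belongs
to $\gamma^*$ iff all vertices of $\gamma$ are nearest to $v$ among the points
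of $A$, and it belongs to $\relint \gamma^*$ iff, in addition, there are no
other nearest points. Faces are non-empty, and $\sigma \leq \tau$ means that
$\sigma$ is a face of $\tau$, possibly $\tau$ itself.

The \emph{angle} of a polyhedral cone is the fraction it occupies of the unit
ball in its linear hull. For $\sigma \leq \tau$, the \emph{tangent cone} of
$\tau$ at $\sigma$ is spanned by $\tau - y$, with $y \in \relint \sigma$, and
the \emph{normal cone} is its polar in $\R^d$. Their angles are the
\emph{internal angle}, $\beta(\sigma,\tau)$, and the \emph{external angle},
$\varepsilon(\sigma,\tau)$. We abbreviate
$\bar\varepsilon(\sigma,\tau) = (-1)^{\dim\tau - \dim\sigma}
\varepsilon(\sigma,\tau)$. McMullen \cite{McM75} proves that
\begin{align}
  \sum_{\sigma \leq \gamma \leq \tau}
    \beta(\sigma,\gamma) \, \varepsilon(\gamma,\tau) = 1
  \qquad \text{and} \qquad
  \sum_{\sigma \leq \gamma \leq \tau}
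    \beta(\sigma,\gamma) \, \bar\varepsilon(\gamma,\tau) = \one_{\sigma = \tau}
  \label{eqn:McMullen}
\end{align}
for every face $\sigma$ of a convex polytope $\tau$; see also \cite{Sch18}.
We use two known consequences.

\begin{lemma}[Angle Sums]
  \label{lem:angle_sums}
  For every face $\sigma$ of a convex polytope $\tau$,
  \begin{align}
    \sum\nolimits_{\sigma \leq \gamma \leq \tau}
      \bar\varepsilon(\sigma,\gamma) \, \beta(\gamma,\tau)
      &= \one_{\sigma = \tau} , \label{eqn:sum1} \\
    \sum\nolimits_{\sigma \leq \gamma \leq \tau}
      \bar\varepsilon(\sigma,\gamma) &= \varepsilon(\sigma,\tau) .
      \label{eqn:sum2}
  \end{align}
\end{lemma}
\begin{proof}
  Regard $\beta, \varepsilon, \bar\varepsilon$ as square matrices indexed by
  the faces of $\tau$, with entry $0$ unless the row is a face of the column.
  By \eqref{eqn:McMullen}, $\beta \bar\varepsilon$ is the identity matrix.
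  Hence so is $\bar\varepsilon \beta$, which is \eqref{eqn:sum1}. It follows
  that $\bar\varepsilon (\beta \varepsilon) = \varepsilon$, which is
  \eqref{eqn:sum2} by the first relation in \eqref{eqn:McMullen}.
\end{proof}

The next observation brings these relations to bear on Voronoi cells.

\begin{lemma}[Dual Angles]
  \label{lem:dual_angles}
  If $\gamma \leq \tau$ are Delaunay cells, then
  $\varepsilon(\tau^*,\gamma^*) = \beta(\gamma,\tau)$.
\end{lemma}
\begin{proof}
  Let $v \in \relint \tau^*$. For a sufficiently short vector $w$, the points
  of $A$ nearest to $v + w$ are the vertices of $\tau$ that maximize
  $\langle w, \cdot \rangle$. Hence $v + w \in \gamma^*$ iff all of $\gamma$
  maximizes $\langle w, \cdot \rangle$ over $\tau$. The tangent cone of
  $\gamma^*$ at $\tau^*$ is thus the normal cone of $\tau$ at $\gamma$. Passing
  to polars, the normal cone of $\gamma^*$ at $\tau^*$ is the tangent cone of
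  $\tau$ at $\gamma$.
\end{proof}

We will also need that dual cells are close to each other. For a compact set
$W$, let $r(W)$ be the largest circumradius of a Delaunay $d$-cell that meets
$W$. We write $B(R)$ for the closed ball of radius $R$ about the origin, and
$r(R) = r(B(R))$.

\begin{lemma}[Distance to Dual]
  \label{lem:distance}
  Let $y \in \gamma$ and $v \in \gamma^*$. If $y \in W$ or $v \in W$, then
  $|y - v| \leq r(W)$.
\end{lemma}
\begin{proof}
  The vertices of $\gamma^*$ are circumcenters of $d$-cells that contain $y$,
  which settles the case $y \in W$. If $v \in W$, write it as a convex
  combination, $v = \sum \lambda_i a_i$, of the vertices of a $d$-cell with
  circumcenter $c$ and circumradius $r \leq r(W)$. Then
  $|y-v|^2 \leq \dist(v,A)^2 \leq \sum \lambda_i |a_i - v|^2 = r^2 - |v-c|^2$.
\end{proof}

\section{Curvature of a Scape}
\label{sec:3}

A \emph{shape} is a non-empty compact set $\Omega \subseteq \R^d$ that is a
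finite union of compact convex sets or has positive reach. Examples are
polyhedra, and compact $C^2$ submanifolds of any dimension, with or without
boundary. For the intrinsic volumes of such sets we refer to
\cite{Fed59,RaZa19,ScWe08}. We write a rigid motion as $gx = \vartheta x + z$,
and $\mathrm{d}g$ for the product of the uniform probability measure on
rotations and the Lebesgue measure on translations. This measure is invariant
under $g \mapsto g^{-1}$. If $P$ is a convex polytope, then $g\Omega \cap P$ is
empty or a shape for almost every $g$, and the \emph{principal kinematic
formula} asserts
\begin{align}
  \int \chi(g\Omega \cap P) \dd g
    &= \sum_{j=0}^d \m{j}{d} \, V_j(\Omega) \, V_{d-j}(P) ,
  \qquad \text{with } \m{j}{d} = \D{j}{d} \Big/ \binom{d}{j} ;
  \label{eqn:kinematic}
\end{align}
see \cite[Theorem 6.11]{Fed59} for positive reach, and
\cite[Theorem 5.1.3]{ScWe08} together with additivity for unions of convex
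sets. In particular, the following definition makes sense for almost every
placement of a shape.

\begin{definition}[Voronoi Scape]
  The \emph{Voronoi scape} of $\Omega$ and $A$ is the integer-valued function
  $\Scape{\Omega}{A} = \sum_\gamma \chi(\Omega \cap \gamma^*) \,
  \one_{\relint \gamma}$, with the sum ranging over all Delaunay cells.
\end{definition}

The Euler characteristic is suggested as a multiplicity in
\cite[Section~6]{EdNi25}, for non-generic placements. Here it is used for the
cells of all dimensions, since all of them affect the curvature. Writing
$\Vol{k}{\cdot}$ for $k$-dimensional volume, the \emph{$k$-th curvature
measure} of a convex polytope assigns to a Borel set $W$ the value
\begin{align}
  \Phi_k(P, W) &= \sum\nolimits_{\sigma \leq P, \; \dim\sigma = k}
     \varepsilon(\sigma,P) \, \Vol{k}{\sigma \cap W} ,
  \label{eqn:polytope}
\end{align}
and $V_k(P) = \Phi_k(P,\R^d)$. Being additive, $\Phi_k$ extends uniquely to a
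linear map on the span of the indicator functions of convex polytopes
\cite[Section 14.4]{ScWe08}. This defines the signed measure
$\Phi_k(\Scape{\Omega}{A}, \cdot)$ and its total mass,
$V_k(\Scape{\Omega}{A})$. For convex $\Omega$, these are the usual curvature
measure and intrinsic volume of a polyhedron. The next formula is the familiar
angle defect of piecewise flat spaces \cite{CMS84}, with multiplicities.

\begin{lemma}[Angle Defect]
  \label{lem:defect}
  We have
  \begin{align}
    \Phi_k(\Scape{\Omega}{A}, W)
      &= \sum\nolimits_{\dim\sigma = k} \kappa(\sigma,\Omega) \,
         \Vol{k}{\sigma \cap W} , \quad \text{in which} \label{eqn:Phi} \\
    \kappa(\sigma,\Omega)
      &= \sum\nolimits_{\gamma \geq \sigma} \bar\varepsilon(\sigma,\gamma) \,
         \chi(\Omega \cap \gamma^*) . \label{eqn:kappa}
  \end{align}
\end{lemma}
\begin{proof}
  By the Euler relation, $\one_{\relint\gamma} = \sum_{\tau \leq \gamma}
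  (-1)^{\dim\gamma - \dim\tau} \one_\tau$. Applying \eqref{eqn:polytope} to
  each term, the coefficient of $\Vol{k}{\sigma \cap W}$ in
  $\Phi_k(\one_{\relint\gamma}, W)$ is $(-1)^{\dim\gamma - k}
  \sum_{\sigma \leq \tau \leq \gamma} \bar\varepsilon(\sigma,\tau)$. By
  \eqref{eqn:sum2}, this equals $\bar\varepsilon(\sigma,\gamma)$.
\end{proof}

The \emph{absolute curvature}, $|\Phi_k|$, is obtained by replacing $\kappa$
with $|\kappa|$ in \eqref{eqn:Phi}. To include the setting of \cite{EdNi25}, we
also allow that $\Omega$ is a non-empty bounded $k$-rectifiable Borel set of
finite volume, $V_k(\Omega) = \Vol{k}{\Omega}$, and call this the \emph{volume
case}. Almost every copy of such a set misses the Voronoi cells of dimension
less than $d-k$ and meets those of dimension $d-k$ in finite sets. So
\eqref{eqn:kappa} reduces to $\kappa(\sigma,\Omega) = \#(\Omega \cap \sigma^*)$,
and we take \eqref{eqn:Phi} as the definition of $\Phi_k$. Its total mass is
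the volume of the scape as studied in \cite{EdNi25}. From now on,
$0 \leq k \leq d$, and $\Omega$ is a shape or we are in the volume case.

\section{Integrating over Rigid Motions}
\label{sec:4}

The following identity is the core of this paper. It involves no limit and no
regularity of $A$.

\begin{lemma}[Cancellation]
  \label{lem:cancellation}
  Every Delaunay $k$-cell $\sigma$ satisfies
  \begin{align}
    \int \kappa(\sigma, g\Omega) \dd g
      &= \m{k}{d} \, V_k(\Omega) \, \Vol{d-k}{\sigma^*} .
  \end{align}
\end{lemma}
\begin{proof}
  In the volume case, this is Poincar\'e's formula; see the proof of
  \cite[Theorem 6.1]{EdNi25}. So let $\Omega$ be a shape. The $(d-j)$-faces of
  $\gamma^*$ are the duals of the $j$-cells $\tau \geq \gamma$. By
  \eqref{eqn:polytope} and Lemma~\ref{lem:dual_angles},
  \begin{align}
    V_{d-j}(\gamma^*) &= \sum\nolimits_{\tau \geq \gamma, \; \dim\tau = j}
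      \beta(\gamma,\tau) \, \Vol{d-j}{\tau^*} .
  \end{align}
  We integrate \eqref{eqn:kappa} using \eqref{eqn:kinematic}, substitute this
  expression, and reorder the finite sums:
  \begin{align}
    \int \kappa(\sigma, g\Omega) \dd g
      &= \sum_{j=0}^d \m{j}{d} V_j(\Omega) \sum_{\gamma \geq \sigma}
         \bar\varepsilon(\sigma,\gamma) \, V_{d-j}(\gamma^*) \\
      &= \sum_{j=0}^d \m{j}{d} V_j(\Omega)
         \sum_{\tau \geq \sigma, \; \dim\tau = j} \Vol{d-j}{\tau^*}
         \sum_{\sigma \leq \gamma \leq \tau}
         \bar\varepsilon(\sigma,\gamma) \, \beta(\gamma,\tau) .
  \end{align}
  By \eqref{eqn:sum1}, the innermost sum is $1$ if $\tau = \sigma$, and $0$
  otherwise.
\end{proof}

Because curvature has a sign, we will also need an upper bound on
\begin{align}
  \Psi_k(W) &= \int |\Phi_k|(\Scape{g\Omega}{A}, W) \dd g .
\end{align}
A crude one suffices. We write $C$ for constants that depend only on $d$ and
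$\Omega$.

\begin{lemma}[Absolute Euler Characteristic]
  \label{lem:absolute_euler}
  If $\Omega$ is a shape and $P$ is a convex polytope with $n$ faces, then
  $\int |\chi(g\Omega \cap P)| \dd g \leq C n \, (1 + \diam P)^d$.
\end{lemma}
\begin{proof}
  We move $P$ instead of $\Omega$ and set $\Delta = \diam\Omega + \diam P$. If
  $\Omega$ is a union of $b$ compact convex sets, then
  $|\chi(\Omega \cap gP)| \leq 2^b$ by inclusion-exclusion, and the motions
  with non-empty intersection have measure at most $\nu_d \Delta^d$.

  For positive reach, we use two standard facts. First, if $X$ is compact with
  positive reach, then its unit normal bundle,
  $\nor X = \{ (x,w) \mid w \in \Nor(X,x), |w| = 1 \}$, is a compact Lipschitz
  manifold of dimension $d-1$, and $\chi(X)$ is the degree of the map
  $(x,w) \mapsto w$; see \cite[Theorem 5.19]{Fed59} and
  \cite[Chapter 4]{RaZa19}. Hence $|\chi(X)|$ is at most the mean, over unit
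  vectors $w$, of the number of points $x$ with $w \in \Nor(X,x)$. Second, for
  almost every $g$, the set $X = \Omega \cap gP$ has positive reach, and
  $\Nor(X,x) = \Nor(\Omega,x) + \Nor(gP,x)$ for all $x \in X$; see
  \cite[Theorem 4.10 and the proof of Theorem 6.11]{Fed59}.

  For $1 \leq i \leq d$, let $\mathcal{F}_i$ be the manifold of pairs $(E,e)$,
  in which $E$ is an affine $i$-plane and $e$ is a unit vector parallel to $E$.
  Let $\mathcal{Y}_i$ consist of the tuples $(x,\xi,H,e)$, in which
  $(x,\xi) \in \nor\Omega$, $H$ is a linear $(i-1)$-plane in $\xi^\perp$, and
  $e$ is a unit vector in $H^\perp$. This is a compact Lipschitz manifold of
  dimension
  \begin{align}
    (d-1) + (i-1)(d-i) + (d-i) &= (i+1)(d-i) + (i-1) = \dim \mathcal{F}_i .
  \end{align}
  Let $J_i(E,e)$ be the number of preimages of $(E,e)$ under the Lipschitz map
  $(x,\xi,H,e) \mapsto (x + H + \R e, \, e)$. By the area formula, $J_i$ is
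  integrable. Its mean over $e$, denoted $J_i(E)$, is therefore integrable with
  respect to the invariant measure on affine $i$-planes. For $i = 0$, let $J_0$
  be the indicator function of $\Omega$.

  Consider a unit vector $w$ that is not orthogonal to any face of $gP$ of
  positive dimension. Let $gF$ be such a face, $i = \dim F$, and let $e$ be the
  normalized projection of $w$ to the linear $i$-plane parallel to $gF$. Let
  $H$ be the orthogonal complement of $e$ in this plane. If
  $x \in X \cap \relint gF$ and $w \in \Nor(X,x)$, then $w = \lambda\xi + w'$,
  with $(x,\xi) \in \nor\Omega$, $\lambda > 0$, and $w'$ orthogonal to $gF$.
  Since $w$ and $w'$ are orthogonal to $H$, so is $\xi$, and $(x,\xi,H,e)$ is a
  preimage of $(\aff gF, e)$. There are thus at most $J_i(\aff gF, e)$ such
  points $x$. If $w$ is uniformly distributed, then so is $e$, and we get
  \begin{align}
    |\chi(\Omega \cap gP)| &\leq \sum\nolimits_{F \leq P}
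      \one_{\Omega \cap gF \neq \emptyset} \; J_{\dim F}(\aff gF) .
  \end{align}
  To integrate a term of this sum, split the translation into its components
  parallel and orthogonal to $gF$. The parallel component does not change
  $\aff gF$ and contributes a factor of at most $\nu_i \Delta^i$. The rotation
  and the orthogonal component give the integral of $J_i$ over all affine
  $i$-planes, which is at most $C$.
\end{proof}

\begin{lemma}[Absolute Curvature]
  \label{lem:absolute_curvature}
  Let $\Omega$ be a shape, $W$ a closed unit ball, and $N$ the number of points
  of $A$ at distance at most $2r(W)$ from $W$. Then
  $\Psi_k(W) \leq C N^{3d+3} (1 + r(W))^d$.
\end{lemma}
\begin{proof}
  Let $n$ be the number of Delaunay cells that meet $W$. Their vertices are
  among the $N$ points, and each cell is determined by a maximal affinely
  independent set of its vertices, so $n \leq N^{d+1}$. If $\sigma$ meets $W$,
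  then so does every cell that contains it. Hence, at most $n^2$ pairs
  $\sigma \leq \gamma$ contribute to \eqref{eqn:Phi} and \eqref{eqn:kappa}. For
  each of them, $\gamma^*$ has at most $n$ faces, and its diameter is at most
  $2r(W)$ by Lemma~\ref{lem:distance}. Since
  $\Vol{k}{\sigma \cap W} \leq \nu_k$ and angles are at most $1$, the claim
  follows from Lemma~\ref{lem:absolute_euler}.
\end{proof}

\section{Mixed Cells and Mixed Regularity}
\label{sec:5}

Summing Lemma~\ref{lem:cancellation} over the $k$-cells that meet a bounded
Borel set $W$ gives
\begin{align}
  \int \Phi_k(\Scape{g\Omega}{A}, W) \dd g
    &= \m{k}{d} \, V_k(\Omega) \, M_k(W) ,
  \quad \text{with } M_k(W) = \sum_{\dim\sigma = k}
     \Vol{k}{\sigma \cap W} \, \Vol{d-k}{\sigma^*} .
  \label{eqn:window}
\end{align}
The measure $M_k$ localizes the volumes of the mixed cells of
\cite{Ede99,EdNi25}. We study it with the usual lifting to a convex function
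and its conjugate:
\begin{align}
  f(x) &= \max\nolimits_{a \in A} \left( \langle x,a \rangle
          - \tfrac12 |a|^2 \right)
        = \tfrac12 |x|^2 - \tfrac12 \dist(x,A)^2 , \label{eqn:f} \\
  u(y) &= \sup\nolimits_{x \in \R^d} \left( \langle x,y \rangle - f(x) \right) .
\end{align}
We have $u(y) \geq \frac12 |y|^2$, with equality on $A$, so $u$ is finite on
$\conv A = \R^d$. The subdifferential of $f$ at a point of $\relint\gamma^*$ is
$\gamma$, and therefore $\partial u(y) = \gamma^*$ for $y \in \relint\gamma$.
For $s > 0$, every $z \in \R^d$ can be written uniquely as $z = y + sv$ with
$v \in \partial u(y)$, namely by letting $y = p_s(z)$ minimize
$s u(y) + \frac12 |y-z|^2$. So $p_s^{-1}(W)$ is the disjoint union of the
orthogonal sums $(W \cap \relint\gamma) + s\gamma^*$, and
\begin{align}
  \Vol{d}{p_s^{-1}(W)} &= \sum\nolimits_{k=0}^d s^{d-k} M_k(W) .
  \label{eqn:Steiner}
\end{align}

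We first apply this to a random set. By a \emph{stationary point process} we
mean a random non-empty locally finite set whose law is invariant under
translations. Its convex hull is almost surely $\R^d$; see
\cite[Theorem 2.4.4]{ScWe08}.

\begin{lemma}[Expected Mixed Volume]
  \label{lem:expected_mixed}
  Every stationary point process satisfies
  $\E M_k(W) = \binom{d}{k} \Vol{d}{W}$ for all bounded Borel sets $W$.
\end{lemma}
\begin{proof}
  Set $p(z) = p_s((1+s)z)$. Translating $A$ and $z$ by the same vector
  translates $p(z)$ by this vector, so $p(z)$ has the law of $z + p(0)$. Hence
  $\E \Vol{d}{p^{-1}(W)} = \int \Prob[z + p(0) \in W] \dd z = \Vol{d}{W}$. The
  expectation of \eqref{eqn:Steiner} is thus $(1+s)^d \Vol{d}{W}$ for every
  $s > 0$, and it remains to compare coefficients.
\end{proof}

For a deterministic set, we compare $M_k(B(R))$ with this expectation by
defining
\begin{align}
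  Q_k(R) &= M_k(B(R)) \Big/ \left[ \tbinom{d}{k} \nu_d R^d \right] .
\end{align}
Clearly $Q_d(R) = 1$, so assume $m = d-k \geq 1$. For $L$ in the Grassmannian
$\Gr{m}{d}$ and $x \in L$, set
\begin{align}
  f_L(x) &= \min\nolimits_{z \in L^\perp} f(x+z)
          = \max\nolimits_{y \in L} \left( \langle x,y \rangle - u(y) \right) ,
  \label{eqn:fL}
\end{align}
and let $Z_L(R)$ be the set of points $x \in L$ for which the maximum is
attained at some $y \in B(R)$. Equation \eqref{eqn:Steiner} is the Steiner
formula that defines the Hessian measures of $u$ \cite{CoHu00}, so $M_k$ is its
Hessian measure of degree $m$. We can therefore use the Cauchy--Kubota formula
of Colesanti, Ludwig, and Mussnig \cite[Theorem 1.6]{CLM21}, which applies to
every convex function with finite conjugate. For $f$, it says that if
$0 < k < d$ and $\zeta$ is continuous with compact support in $[0,\infty)$,
then
\begin{align}
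  \int \zeta(|y|) \dd M_k(y) &= \binom{d}{k} \frac{\nu_d}{\nu_m}
    \int_{\Gr{m}{d}} \int_L \alpha(|\nabla f_L(x)|) \dd x \dd L ,
\end{align}
in which $\alpha(s) = s^k \zeta(s) + k \int_s^\infty t^{k-1} \zeta(t) \dd t$,
and $\mathrm{d}L$ is the uniform probability measure. As $\zeta$ decreases to
$\one_{[0,R]}$, the function $\alpha$ decreases to $R^k \one_{[0,R]}$. For
almost every $x$, the maximizer in \eqref{eqn:fL} is unique and equal to
$\nabla f_L(x)$. Hence,
\begin{align}
  Q_k(R) &= \int_{\Gr{m}{d}} \frac{\Vol{m}{Z_L(R)}}{\nu_m R^m} \dd L .
  \label{eqn:Kubota}
\end{align}
This also holds for $k = 0$, when $Z_L(R)$ is the union of the Voronoi
$d$-cells of the points in $A \cap B(R)$.

\begin{lemma}[Mixed Volume of Ball]
  \label{lem:sandwich}
  If $r = r(R) \leq R$, then
  $(1 - \frac{r}{R})^{d-k} \leq Q_k(R) \leq (1 + \frac{r}{R})^{d-k}$.
\end{lemma}
\begin{proof}
  Assume $k < d$, and let $u_L$ be the restriction of $u$ to $L$. A point $y$
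  is a maximizer in \eqref{eqn:fL} iff $x \in \partial u_L(y)$, and
  $\partial u_L(y)$ is the orthogonal projection of $\partial u(y)$ to $L$. For
  $y \in L \cap B(R)$, Lemma~\ref{lem:distance} shows that all points of
  $\partial u_L(y)$ are within distance $r$ of $y$. Thus
  $Z_L(R) \subseteq B(R+r)$.

  Next let $x \in L$ with $|x| < R-r$, and let $y$ maximize
  $\langle x,y \rangle - u(y)$ over $L \cap B(R)$. If $|y| = R$, then
  $x - \lambda y \in \partial u_L(y)$ for some $\lambda \geq 0$, which leads to
  the contradiction $r \geq |x - (1+\lambda)y| \geq R - |x| > r$. So $|y| < R$,
  and by concavity, $y$ is a maximizer over all of $L$. Thus $x \in Z_L(R)$.
  Both bounds now follow from \eqref{eqn:Kubota}.
\end{proof}

In \cite{EdNi25}, each Delaunay $p$-cell determines a tile in
$\R^d \times \Gr{p}{d}$, and \emph{mixed regularity} means that, for each $p$,
the tiles whose projections meet both $B(R)$ and its complement have total
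measure $o(R^d)$. We need only two facts about this property. It holds if there
is $h(R) = o(R)$ such that all balls of radius $h(R)$ that meet $B(R)$ also
meet $A$ \cite[Lemma 4.2]{EdNi25}, and it implies $Q_0(R) \to 1$
\cite[Corollary 5.1]{EdNi25}.

\begin{lemma}[Equivalent Conditions]
  \label{lem:equivalent}
  The following are equivalent:
  \begin{enumerate}
    \item $\dist(x,A) = o(|x|)$ as $|x| \to \infty$;
    \item $r(R) = o(R)$;
    \item $Q_k(R) \to 1$ for every $k$;
    \item $\limsup_{R \to \infty} Q_k(R) \leq 1$ for at least one $k < d$;
    \item $A$ has the mixed regularity property.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Assume Condition~1, so for every $0 < \eta < 1$ there is $b$ with
  $\dist(x,A) \leq \eta |x| + b$ for all $x$. A $d$-cell with circumcenter $c$
  and circumradius $r$ that meets $B(R)$ satisfies
  $r = \dist(c,A) \leq \eta(R+r) + b$. This gives Condition~2. We also get
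  Condition~5, by taking $h(R) = \max_{x \in B(2R)} \dist(x,A)$ for large $R$.
  Condition~2 implies 3 by Lemma~\ref{lem:sandwich}, and each of 3 and 5
  implies 4.

  It remains to show that 4 implies 1. Choose $L \in \Gr{m}{d}$, and then a
  unit vector $e \in L$, both uniformly at random. Consider the convex function
  $\phi(t) = f_L(te)$, its right derivative $\phi'$, and
  $q(t) = t\phi'(t) - \phi(t)$, which is non-decreasing for $t \geq 0$. If $y$
  is a maximizer in \eqref{eqn:fL} for $x = te$, then $\langle e,y \rangle$ is
  a subgradient of $\phi$ at $t$, so
  \begin{align}
    \tfrac12 |y|^2 \leq u(y) = t \langle e,y \rangle - \phi(t) \leq q(t) .
    \label{eqn:q}
  \end{align}
  The numbers $t \geq 0$ with $q(t) \leq \frac12 s^2$ form an interval that is
  empty or starts at $0$. Let $\ell(s)$ be its length. By \eqref{eqn:q},
  $te \in Z_L(s)$ for all $t$ in this interval. Using polar coordinates in
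  \eqref{eqn:Kubota}, we get $\E[\ell(s)^m] \leq s^m Q_k(s)$. Condition~4 and
  Jensen's inequality now give $\E\ell(s) \leq (1+o(1))s$, and then
  $\E[s/(1+\ell(s))] \geq 1 - o(1)$, as $s \to \infty$.

  Since $t > \ell(s)$ implies $q(t) > \frac12 s^2$, we have
  $q(t) \geq \int_0^R s \, \one_{t > \ell(s)} \dd s$. Furthermore, $q(t)/t^2$
  is the derivative of $\phi(t)/t$ almost everywhere. For $R > 1$, it follows
  that
  \begin{align}
    \frac{\phi(R)}{R} - \phi(1) = \int_1^R \frac{q(t)}{t^2} \dd t
      \geq \int_0^R s \left( \frac{1}{1+\ell(s)} - \frac1R \right) \dd s .
  \end{align}
  The expectation of the right-hand side is at least $\frac12 R - o(R)$, and
  $\phi(1) \geq -u(0)$. Hence $\E\phi(R) \geq \frac12 R^2 - o(R^2)$. On the
  other hand, $\phi(R) \leq f(Re)$, so \eqref{eqn:f} yields
  $\E[\dist(Re,A)^2] = o(R^2)$, in which $e$ is uniform on the unit sphere of
  $\R^d$. If $|x| = R$ and $\dist(x,A) \geq \eta R$, then
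  $\dist(Re,A) \geq \frac12 \eta R$ for all $e$ in a cap whose measure is
  positive and depends only on $\eta$ and $d$. For each $\eta > 0$, this is
  impossible when $R$ is large, which proves Condition~1.
\end{proof}

\section{Average and Expected Curvature}
\label{sec:6}

There are two natural ways to average over a large ball. The first collects the
curvature that the scapes of all congruent copies of $\Omega$ have inside the
ball, and divides by the volume of the ball:
\begin{align}
  \overline{V}_k(R) &= \frac{1}{\nu_d R^d}
    \int \Phi_k(\Scape{g\Omega}{A}, B(R)) \dd g .
\end{align}
With $g\Omega$ in place of its scape, this expression would be equal to
$V_k(\Omega)$.

\begin{theorem}[Average Curvature]
  \label{thm:average}
  Let $A \subseteq \R^d$ be locally finite with $\conv A = \R^d$, let
  $0 \leq k \leq d$, and let $\Omega$ be a shape, or a $k$-rectifiable set as
  in the volume case.
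  \begin{enumerate}
    \item If $A$ has the mixed regularity property, or equivalently if
      $\dist(x,A) = o(|x|)$, then $r(R)/R \to 0$ and
      \begin{align}
        \overline{V}_k(R) &= V_k(\Omega)
          \left[ \D{k}{d} + O\!\left( r(R)/R \right) \right] .
      \end{align}
    \item Otherwise, $\limsup_{R \to \infty} \overline{V}_k(R) / V_k(\Omega)
      > \D{k}{d}$, provided $k < d$ and $V_k(\Omega) \neq 0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By \eqref{eqn:window} and $\D{k}{d} = \binom{d}{k} \m{k}{d}$, we have
  $\overline{V}_k(R) = \D{k}{d} V_k(\Omega) \, Q_k(R)$ for every $R > 0$. Both
  claims follow from Lemmas~\ref{lem:sandwich} and \ref{lem:equivalent}.
\end{proof}

The second way, which is the one in \cite{EdNi25}, averages over the set $G(R)$
of motions with $g\Omega \subseteq B(R)$. It differs from the first by a
boundary term. Recall that $A$ is a \emph{Delone set} if the distances between
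its points are bounded away from $0$ and $\dist(x,A)$ is bounded.

\begin{theorem}[Copies Inside a Ball]
  \label{thm:inside}
  Suppose that $\Omega$ is a shape and $A$ is a Delone set, or that we are in
  the volume case and $A$ has the mixed regularity property. Then the average
  of $V_k(\Scape{g\Omega}{A})$ over $g \in G(R)$ is
  $\D{k}{d} V_k(\Omega) + O(r(2R)/R)$. The error is $O(1/R)$ in the first case
  and $o(1)$ in the second.
\end{theorem}
\begin{proof}
  The implied constants may depend on $A$ and $\Omega$. Set
  $\delta = \diam\Omega$, $R_- = R - r(R) - \delta$, $R_+ = R + r(R)$, and
  $S = B(R_+) \setminus B(R_-)$. For large $R$, we have
  $\frac12 R \leq R_- \leq R_+ \leq 2R$. If $\kappa(\sigma, g\Omega) \neq 0$,
  then $g\Omega$ meets $\sigma^*$. For such $\sigma$ and $g$,
  Lemma~\ref{lem:distance} shows that $g \in G(R)$ implies
  $\sigma \subseteq B(R_+)$, and that $\sigma \cap B(R_-) \neq \emptyset$
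  implies $g \in G(R)$. Therefore,
  \begin{align}
    \left| \int_{G(R)} V_k(\Scape{g\Omega}{A}) \dd g
      - \nu_d R_-^d \, \overline{V}_k(R_-) \right| &\leq \Psi_k(S) .
  \end{align}
  For a Delone set, $S$ can be covered by $O(R^{d-1})$ unit balls, and the
  bound in Lemma~\ref{lem:absolute_curvature} is uniform over these balls, so
  $\Psi_k(S) = O(R^{d-1})$. In the volume case, $\kappa \geq 0$, so
  $\Psi_k(S) = \m{k}{d} V_k(\Omega) M_k(S)$ by \eqref{eqn:window}, and this is
  $O(R^{d-1} r(2R))$ by Lemma~\ref{lem:sandwich} applied to $R_-$ and $R_+$.
  The measure of $G(R)$ lies between $\nu_d (R-\delta)^d$ and $\nu_d R^d$. We
  divide by this measure and use Theorem~\ref{thm:average}.
\end{proof}

The volume case of Theorem~\ref{thm:inside} is \cite[Theorem 6.1]{EdNi25},
now with a rate of convergence. For a stationary point process, there is no
error term.

\begin{theorem}[Expected Curvature]
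  \label{thm:expected}
  Let $A \subseteq \R^d$ be a stationary point process, $\vartheta$ an
  independent uniformly random rotation, and $k$, $\Omega$ as in
  Theorem~\ref{thm:average}. If the expected absolute curvature,
  $\E |\Phi_k|(\Scape{\vartheta\Omega}{A}, \R^d)$, is finite, then
  \begin{align}
    \E V_k(\Scape{\vartheta\Omega}{A}) &= \D{k}{d} \, V_k(\Omega) .
    \label{eqn:expected}
  \end{align}
  The rotation can be omitted if $A$ is isotropic. The finiteness assumption is
  satisfied
  \begin{enumerate}
    \item for every stationary point process in the volume case, and also if
      $\Omega$ is convex and $k \geq d-1$;
    \item for every shape and every $k$, if $A$ is a Poisson point process of
      intensity $\rho > 0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For each realization of $A$, the curvature measure of the scape of
  $\vartheta\Omega + z$ is defined for almost all $(\vartheta,z)$. The
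  probability that it is defined does not depend on $z$, so it is $1$. Let
  $W = B(1)$. By stationarity, $\Phi_k(\Scape{\vartheta\Omega + z}{A}, W)$ has
  the law of $\Phi_k(\Scape{\vartheta\Omega}{A}, W - z)$, and the same is true
  for $|\Phi_k|$. Every finite signed measure $\mu$ satisfies
  $\int \mu(W-z) \dd z = \nu_d \, \mu(\R^d)$. By Tonelli's theorem,
  \begin{align}
    \E \Psi_k(W) &= \nu_d \, \E |\Phi_k|(\Scape{\vartheta\Omega}{A}, \R^d) .
    \label{eqn:Tonelli}
  \end{align}
  If this is finite, Fubini's theorem allows the same computation with signs.
  Together with \eqref{eqn:window} and Lemma~\ref{lem:expected_mixed}, it gives
  \begin{align}
    \nu_d \, \E V_k(\Scape{\vartheta\Omega}{A})
      = \E \int \Phi_k(\Scape{g\Omega}{A}, W) \dd g
      = \m{k}{d} V_k(\Omega) \tbinom{d}{k} \nu_d ,
  \end{align}
  which is \eqref{eqn:expected}. The scapes $\Scape{\vartheta\Omega}{A}$ and
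  $\Scape{\Omega}{\vartheta^{-1}A}$ are congruent, which proves the claim about
  isotropic processes.

  By \eqref{eqn:Tonelli}, it remains to show $\E \Psi_k(W) < \infty$ in the two
  listed cases. In the first, $\kappa \geq 0$. This is clear in the volume case
  and for $k = d$. For convex $\Omega$ and $k = d-1$, the cell $\sigma^*$ is an
  edge, and $\kappa(\sigma,\Omega)$ is
  $\one_{\Omega \cap \sigma^* \neq \emptyset}$ minus half the number of
  endpoints of $\sigma^*$ in $\Omega$. Hence
  $\Psi_k(W) = \m{k}{d} V_k(\Omega) M_k(W)$, whose expectation is finite by
  Lemma~\ref{lem:expected_mixed}.

  In the second case, suppose $r(W) > t \geq 1$. Shrinking the circumball of a
  suitable $d$-cell toward a point that this cell shares with $W$, we find an
  open ball of radius $t$ with center in $B(2t)$ that misses $A$. Fix a set of
  at most $9^d$ points such that every point of $B(2t)$ is within distance
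  $t/2$ of one of them. The open ball of radius $t/2$ about one of these points
  misses $A$, so $\Prob[r(W) > t] \leq 9^d \exp(-\rho \nu_d (t/2)^d)$. Let
  $N_j$ be the number of points of $A$ in $B(1+2j)$. We apply
  Lemma~\ref{lem:absolute_curvature} and the Cauchy--Schwarz inequality on each
  of the events $j-1 < r(W) \leq j$:
  \begin{align}
    \E \Psi_k(W) &\leq C \sum\nolimits_{j \geq 1} (1+j)^d \,
      \E[N_j^{6d+6}]^{1/2} \; \Prob[r(W) > j-1]^{1/2} .
  \end{align}
  The moments of $N_j$ grow polynomially in $j$, so the series converges.
\end{proof}

\section{Discussion}
\label{sec:7}

The constants found in \cite{EdNi25} for the volume govern all intrinsic
volumes: on average, passing from a shape to its scape rescales each of them
and does not mix one with another. By Hadwiger's theorem, this determines the
mean of every continuous valuation that is invariant under rigid motions. In
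particular, $V_k(\Scape{\Omega}{A}) / \D{k}{d}$ is an unbiased estimator of
$V_k(\Omega)$ for a Poisson point process of any intensity. Our proof says
nothing about its fluctuations. \emph{For which $k$ and which shapes does the
variance tend to zero as the intensity grows?}

\smallskip
Theorem~\ref{thm:average} identifies the point sets for which the average
converges to the universal value. Theorem~\ref{thm:inside} is less complete,
since for signed curvature it assumes a Delone set. The difficulty is that
copies confined to a ball do not meet the cells near its boundary in all
orientations, so Lemma~\ref{lem:cancellation} does not apply to these cells.
\emph{What is the weakest condition on $A$ that makes their contribution
negligible?}

\end{document}
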